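\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sV}{\mathcal V}
\newcommand{\sH}{\mathcal H}
\newcommand{\fv}{\mathfrak f}
\newcommand{\Fv}{\boldsymbol{\mathfrak f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dtv}{d_{\rm TV}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Random strongly convex hulls]{A universal rate of convergence for the facial structure of random strongly convex hulls}
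\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be the intersection of all translates of a convex body $K\subseteq\R^d$ which contain $n$ independent uniform points from $K$. Marynych and Molchanov proved that, for strictly convex and regular $K$, the $f$-vector of $Q_n$ converges to that of a Poisson polytope. We remove both assumptions and find the rate. For every convex body, the whole facial structure converges in total variation, and all moments of the $f$-vector converge, with error at most $C/n$, where $C$ does not depend on $K$. The order $1/n$ is exact for every regular body and for every planar body. For strictly convex regular bodies, we also show that the number of $K$-facets converges in distribution, with its mean and variance, under no further assumptions. Its moments of order larger than four may be infinite, which disproves a conjecture of Marynych and Molchanov on origin symmetric bodies.
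\end{abstract}

\keywords{Strongly convex set, $f$-vector, total variation distance, zero cell of a Poisson tessellation}
\subjclass[2020]{Primary: 60D05; secondary: 52A22, 52B05}
\maketitle

\begin{center}{\sc List of notation}\end{center}

\noindent
\begin{tabular}{ll}
$B_r$ & the closed centred ball of radius $r$ in $\R^d$, $d\geq2$,\\
$V_d$, $\sH_k$ & the volume and the $k$-dimensional Hausdorff measure,\\
$L^o$, $h(L,\cdot)$, $N(L,x)$ & the polar set, the support function and the normal cone of $L$,\\
$u(y)$ & the outer unit normal to $K$ at $y\in\partial K$, whenever it is unique,\\
$S_{d-1}(K,\cdot)$ & the surface area measure of $K$,\\
$K|\theta^\perp$ & the projection of $K$ onto the hyperplane orthogonal to $\theta$,\\
$|J|$ & the cardinality of a set $J$,\\
$\dtv$ & the total variation distance between distributions.
\end{tabular}

\medskip\noindent
A convex body is a compact convex set with interior points. It is regular if $u(y)$ is unique for all $y\in\partial K$. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $d$ and may change from line to line.

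\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be independent uniform points in a convex body $K\subseteq\R^d$. Their $K$-hull $Q_n$ is obtained by intersecting the translates of $K$ that cover them. Thus,
\begin{equation}\label{eq:QX}
Q_n=\{q\in\R^d:q+X_n\subseteq K\},\qquad\text{where}\quad X_n:=\bigcap_{i=1}^n(K-\xi_i).
\end{equation}
In contrast to the ordinary convex hull, $Q_n$ does not acquire more and more faces as $n$ grows. Fodor, Kevei and V\'{\i}gh \cite{FKV} found that, for a disk, the mean number of its vertices tends to $\pi^2/2$. Smooth planar bodies and higher-dimensional balls were considered in \cite{FPV} and \cite{Fodor}. Samples from a half-sphere behave in the same way, see \cite{BHRS,KMTT}; for such conical models, convergence of densities was obtained in \cite{KTT}.

The general theory is due to Marynych and Molchanov \cite{MM}. They showed that $nX_n$ converges in distribution to the zero cell
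\[
Z:=\bigcap_{(t,u)\in\mathcal P_K}\{x\in\R^d:\ip xu\leq t\},
\]
where $\mathcal P_K$ is the Poisson process on $(0,\infty)\times\mathbb S^{d-1}$ with intensity $V_d(K)^{-1}{\rm d}t\,S_{d-1}(K,{\rm d}u)$. They also defined the vector $\Fv(Q_n)$ of face numbers of $Q_n$. Their main result \cite[Theorems~6.1 and~6.2]{MM} says that, if $K$ is strictly convex and regular, then $\Fv(Q_n)$ converges, in distribution and with all moments, to the $f$-vector $\mathbf f(Z^o)$ of the polytope $Z^o$. Its proof is a continuity argument and gives no rate. Zero cell limits for related random sets appear in \cite{KMM,NT,RS,Visona}. The recent work \cite{MS} develops the facial theory further, again for strictly convex regular bodies.

We show that no assumption on $K$ is needed, and that
\begin{equation}\label{eq:intro}
\sup_K\,\dtv\big(\Fv(Q_n),\mathbf f(Z^o)\big)\leq\frac Cn,\qquad n\geq1,
\end{equation}
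where the supremum is taken over all convex bodies in $\R^d$. The same rate holds for the entire combinatorial type and for every moment of the $f$-vector, see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Smoothness does not help: by Theorem~\ref{thm:lower}, the distance has exact order $1/n$ for each regular body, hence for each body covered by the result of \cite{MM}. In the plane it has this order for all convex bodies, uniformly. We do not know whether the order is exact for each individual nonregular body if $d\geq3$.

The proof of \eqref{eq:intro} makes no use of the continuity of normals. We regard $nX_n$ as a polytope whose support numbers depend on the point at which they are tested. Brouwer's fixed point theorem shows that a small perturbation of this kind preserves the facial structure. The mean size of the perturbation is $O(1/n)$ for every $K$, because the second differences of a convex function are of second order on average.

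Our second topic is the number of $K$-facets of $Q_n$, the pieces of translates of $\partial K$ of positive area on its boundary. Its convergence in distribution was proved in \cite[Corollary~6.6]{MM} for strictly convex regular bodies which are also generating sets, that is, all nonempty intersections of translates of $K$ are summands of $K$. The convergence of moments, including the mean, required in addition the \emph{finite boundary intersection property}: the cardinality of $\bigcap_{i=1}^d(\partial K+x_i)$ is an essentially bounded function of $(x_1,\dots,x_d)$. It was conjectured in \cite[Section~6]{MM} that every origin symmetric strictly convex body has this property. Theorem~\ref{thm:facets} gives convergence in distribution, and of the first two moments, without either additional assumption. Theorem~\ref{thm:example} disproves the conjecture in every dimension $d\geq3$ and shows that moments of order $p>4$ can be infinite. The range $2<p\leq4$ is left open.

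Section~\ref{sec:faces} contains the deterministic part of the argument. In Section~\ref{sec:coupling} the sample is coupled with the zero cell. Sections~\ref{sec:f} and~\ref{sec:facets} treat $f$-vectors and $K$-facets, respectively. An integral formula used in both of them is proved in the Appendix.

\section{Facial structure of $K$-hulls}\label{sec:faces}

\subsection{Faces and active constraints}

Assume that $\xi_1,\dots,\xi_n\in\Int K$. Then $X_n^o$ is the convex hull of the bodies $L_i:=(K-\xi_i)^o$. Let $\Delta_n$ be the family of all sets
\[
\{i:L_i\cap F\neq\varnothing\},\qquad F\text{ a proper face of }X_n^o.
\]
Following \cite[Definitions~3.3 and~4.4]{MM}, let $\fv_k(Q_n)$ be the number of members of $\Delta_n$ of cardinality $k+1$, and put $\Fv(Q_n):=(\fv_0(Q_n),\dots,\fv_{d-1}(Q_n))$. In \cite{MM} this definition is stated under a general position condition. It is meaningful without that condition, which we shall not need. Put
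\[
I(x):=\{i:x+\xi_i\in\partial K\},\qquad \sA_n:=\{I(x):x\in\partial X_n\}.
\]

\begin{lemma}\label{lem:active}
We have $\sA_n\subseteq\Delta_n$, and each member of $\Delta_n$ is a nonempty subset of a member of $\sA_n$. In particular, $\Delta_n=\sA_n$ if $\sA_n$ is closed under taking nonempty subsets.
\end{lemma}

\begin{proof}
The proper exposed faces of $X_n^o$ are the sets $\{w\in X_n^o:\ip wx=1\}$ with $x\in\partial X_n$. Such a face meets $L_i$ if and only if $h(L_i,x)=1$, that is, $i\in I(x)$. Every proper face lies in a proper exposed face. It also contains an extreme point of $X_n^o$, which belongs to some $L_i$.
\end{proof}

\subsection{Stability under nonlinear perturbations}

Let $(w_i)_{i\in I}$ be a finite family of nonzero vectors in $\R^d$. For $t\in\R^I$, put
\[
P(t):=\{x:\ip{w_i}x\leq t_i,\ i\in I\}.
\]
The \emph{active set} of $x\in P(t)$ is $\{i:\ip{w_i}x=t_i\}$. Let $\sA(t)$ be the family of all nonempty active sets. A \emph{circuit} is a minimal set $S\subseteq I$ for which $(w_i)_{i\in S}$ is linearly dependent. It carries a nontrivial relation $\sum_{i\in S}a_iw_i=0$, unique up to a factor. Given $\eps\in[0,\infty)^I$, call $t$ \emph{$\eps$-stable} if
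\begin{equation}\label{eq:stable}
\Big|\sum_{i\in S}a_it_i\Big|>\sum_{i\in S}|a_i|\eps_i\qquad\text{for every circuit }S.
\end{equation}
Part (i) below is a quantitative form of the classical stability of simple polytopes under parallel displacements of their facets.

\begin{lemma}\label{lem:stable}
Let $t$ be $\eps$-stable, and let $P(t)$ be nonempty and bounded. Put $\mathcal B:=\prod_{i\in I}[t_i-\eps_i,t_i+\eps_i]$.
\begin{enumerate}
\item[(i)] We have $\sA(s)=\sA(t)$ for all $s\in\mathcal B$. This family is closed under taking nonempty subsets, and $(w_i)_{i\in J}$ is linearly independent for each $J\in\sA(t)$.
\item[(ii)] Let $\Lambda$ be a nonempty compact convex set, and let $\tau:\Lambda\to\mathcal B$ be a continuous map such that $P(\tau(x))\subseteq\Lambda$ for all $x\in\Lambda$. Then $\sA(t)$ is the family of nonempty sets of the form
\[
\{i:\ip{w_i}x=\tau_i(x)\},\qquad x\in\Lambda,\quad x\in P(\tau(x)).
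\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s\in\mathcal B$, and let $J_0$ be the active set of $x\in P(s)$. If $J_0$ contained a circuit $S$, then $\sum_{i\in S}a_is_i=0$, contrary to \eqref{eq:stable}. Hence $(w_i)_{i\in J_0}$ is independent. Let $J$ be a nonempty subset of $J_0$. For $s'$ close to $s$ and small $\delta>0$, the system
\[
\ip{w_i}{x'}=s_i'\quad(i\in J),\qquad \ip{w_i}{x'}=s'_i-\delta\quad(i\in J_0\setminus J)
\]
has a solution close to $x$. This solution lies in $P(s')$ and has active set $J$. Therefore, $\sA(s)$ is closed under taking nonempty subsets, and $\{s\in\mathcal B:J\in\sA(s)\}$ is open in $\mathcal B$ for every nonempty $J\subseteq I$. The latter set is also closed, since it is the projection of the polyhedron
\[
\{(s,x):s\in\mathcal B,\ x\in P(s),\ \ip{w_i}x=s_i\text{ for }i\in J\}.
\]
As $\mathcal B$ is connected, (i) follows.

(ii) Each set of the stated form belongs to $\sA(\tau(x))=\sA(t)$. Conversely, fix $J\in\sA(t)$, and let $J_1,\dots,J_m$ be the members of $\sA(t)$ of cardinality $d$ which contain $J$. They are the active sets of the vertices of the face of $P(t)$ determined by $J$. An index which is active at all these vertices is active on the whole face, so $J_1\cap\dots\cap J_m=J$.

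Let $v_l(s)$ be the solution of $\ip{w_i}v=s_i$, $i\in J_l$. It is linear in $s$ and, by (i), for $s\in\mathcal B$ it lies in $P(s)$ and has active set $J_l$. Thus, $v(s):=m^{-1}\sum_lv_l(s)$ lies in $P(s)$ and has active set $J$. The continuous map $x\mapsto v(\tau(x))$ sends $\Lambda$ to itself. By Brouwer's theorem it has a fixed point, which has the required property.
\end{proof}

\section{Coupling of random samples with the zero cell}\label{sec:coupling}

\subsection{Construction of the coupling}

Translations of $K$ change neither $X_n$ nor $Z$, so assume that $0\in\Int K$. Let $\gamma(x):=\inf\{r>0:x\in rK\}$. If $\xi$ is uniform in $K$, then $\gamma(\xi)^d$ is uniform on $(0,1)$ and independent of $Y:=\xi/\gamma(\xi)$. The distribution of $Y$ is
\[
\frac{\ip y{u(y)}}{dV_d(K)}\,\sH_{d-1}({\rm d}y),\qquad y\in\partial K.
\]
The gradient $W:=\nabla\gamma(Y)=u(Y)/\ip Y{u(Y)}$ exists almost surely.

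Let $(Y_i,W_i)$, $i\geq1$, be independent copies of $(Y,W)$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent unit rate Poisson process on $(0,\infty)$. By the mapping theorem, the pairs $(\Gamma_i\ip{Y_i}{u(Y_i)}/d,\,u(Y_i))$ form a copy of $\mathcal P_K$. We may therefore take
\begin{equation}\label{eq:Z}
Z=\{x:\ip{W_i}x\leq\Gamma_i/d\text{ for all }i\geq1\}.
\end{equation}
The polytope $Z^o$ is the convex hull of the distinct points $dW_i/\Gamma_i$. Let $\Delta$ be the family of vertex sets of its proper faces, each vertex being identified with its index $i$. For given $n$, put
\begin{equation}\label{eq:sample}
\rho_i:=\Big(1-\frac{\Gamma_i}{\Gamma_{n+1}}\Big)^{1/d},\qquad \xi_i:=\rho_iY_i,\qquad T_i:=\frac nd(1-\rho_i^d),\qquad i=1,\dots,n.
\end{equation}
After a uniform random permutation of the labels $1,\dots,n$, the points $\xi_i$ are independent and uniform in $K$, while the $T_i$ are independent, uniform on $(0,n/d)$ and independent of the $Y_i$. We call this the \emph{random labelling}. It may be used to calculate the expectation of any quantity which does not depend on the labels.

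An invertible linear map applied to $K$ transforms $X_n$, $Q_n$ and the set \eqref{eq:Z} by the same map, and leaves $\Delta_n$ and $\Delta$ unchanged. By John's theorem, we may thus assume in this section and in Section~\ref{sec:proofmain} that
\[
B_1\subseteq K\subseteq B_d .
\]
Then $\gamma$ is $1$-Lipschitz and $\|W_i\|\leq1$. Define
\[
P_n:=\{x:\ip{W_i}x\leq T_i,\ i=1,\dots,n\},\qquad R_n:=\sup\{\|x\|:x\in P_n\}\in(0,\infty].
\]
Since $T_i=n\Gamma_i/(d\Gamma_{n+1})$, we have
\begin{equation}\label{eq:ZP}
Z=n^{-1}\Gamma_{n+1}P_n\qquad\text{if }R_n<n/d,
\end{equation}
and in this case no constraint with $i>n$ is active anywhere on $Z$.

To compare $P_n$ with $nX_n$, consider the remainder
\[
b(y,z):=\gamma(y+z)-\gamma(y)-\ip{\nabla\gamma(y)}z\geq0,
\]
and put
\begin{equation}\label{eq:tau}
\tau_i(x):=\ip{W_i}x-n\big(\gamma(\xi_i+x/n)-1\big)=n(1-\rho_i)-nb(\xi_i,x/n).
\end{equation}
Then $x\in nX_n$ if and only if $\ip{W_i}x\leq\tau_i(x)$ for all $i\leq n$, and equality holds exactly for $i\in I(x/n)$. Note also that
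\begin{equation}\label{eq:incl}
T_i\leq n(1-\rho_i)\leq dT_i,\qquad\text{whence}\quad\tau_i\leq dT_i\quad\text{and}\quad nX_n\subseteq dP_n.
\end{equation}

\subsection{Two uniform estimates}

The function $b(y,\cdot)$ is convex and vanishes at the origin. Consequently,
\begin{equation}\label{eq:mono}
\rho\mapsto b(\rho y,z)=\rho\, b(y,z/\rho)\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
Put $b^*(y,r):=\max_{\|z\|\leq r}b(y,z)$.

\begin{lemma}\label{lem:remainder}
For all $r>0$, we have $\E b^*(Y,r)\leq Cr^2$.
\end{lemma}

\begin{proof}
Let $s:=r\sqrt d$. The ball $B_r$ lies in the convex hull of the points $\pm se_j$, where $e_1,\dots,e_d$ is the standard basis. Since $b(y,\cdot)$ is convex and nonnegative,
\[
b^*(y,r)\leq\sum_{j=1}^d\big(\gamma(y+se_j)+\gamma(y-se_j)-2\gamma(y)\big).
\]
For every $1$-Lipschitz function $\varphi$ on the line,
\begin{multline*}
\int_{-d}^d\big(\varphi(t+s)+\varphi(t-s)-2\varphi(t)\big)\dd t\\
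=\int_0^s\big(\varphi(d+t)-\varphi(d+t-s)\big)\dd t-\int_0^s\big(\varphi(t-d)-\varphi(t-d-s)\big)\dd t\leq2s^2.
\end{multline*}
Hence the integral of $b^*(\cdot,r)$ over $[-d,d]^d\supseteq K$ is at most $Cr^2$. As $V_d(K)\geq V_d(B_1)$, we get $\E b^*(\xi,r)\leq Cr^2$. Finally, $b^*(Y,r)\leq b^*(\xi,r)$ by \eqref{eq:mono}.
\end{proof}

In the random labelling, let $R_n^S\geq R_n$ be defined like $R_n$, with the constraints indexed by $S\subseteq\{1,\dots,n\}$ deleted. The next bound is a version, uniform in $K$, of the covering argument used for moments in \cite{KMTT,MM}.

\begin{lemma}\label{lem:radius}
If $n\geq2d+2$, $|S|\leq d+1$ and $0\leq r\leq n$, then $\P\{R_n^S>r\}\leq Ce^{-cr}$.
\end{lemma}

\begin{proof}
Put $a:=1/(4d^2)$. For each unit vector $\theta$,
\[
\E\ip W\theta_+=\frac{V_{d-1}(K|\theta^\perp)}{dV_d(K)}\geq2a,
\]
because all chords of $K$ have length at most $2d$. Since $\|W\|\leq1$, it follows that $\P\{\ip W\theta\geq a\}\geq a$. Fix a finite $(a/2)$-net of the unit sphere. If, for each $\theta$ in the net, there is an $i\notin S$ with $\ip{W_i}\theta\geq a$ and $T_i\leq ar/2$, then $R_n^S\leq r$. For given $\theta$, there is no such $i$ with probability at most $(1-da^2r/(2n))^{n/2}\leq e^{-da^2r/4}$.
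\end{proof}

\section{Convergence of $\Fv$-vectors}\label{sec:f}

\subsection{Limit theorems for the $\Fv$-vector}

Let $m_n$ and $m_\infty$ be the numbers of indices which occur in the members of $\Delta_n$ and $\Delta$, respectively. Thus, $m_\infty=f_0(Z^o)$.

\begin{theorem}\label{thm:main}
There are $\alpha,C>0$, depending only on $d$, such that for every convex body $K\subseteq\R^d$ and every $n\geq1$ the coupling \eqref{eq:Z}, \eqref{eq:sample} satisfies $\E e^{\alpha m_\infty}\leq C$ and
\[
\E\big[e^{\alpha m_n}+e^{\alpha m_\infty};\ \Delta_n\neq\Delta\big]\leq\frac Cn .
\]
In particular, with probability at least $1-C/n$, the family of faces of $Q_n$ is the boundary complex of $Z^o$.
\end{theorem}

Since $\fv_k(Q_n)\leq m_n^{k+1}$ and $f_k(Z^o)\leq m_\infty^{k+1}$, the following is immediate.

\begin{corollary}\label{cor:main}
For each $p\geq0$, there is a constant $C_{d,p}$ such that, for all convex bodies $K\subseteq\R^d$ and all $n\geq1$,
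\[
\sum_{z\in\mathbb Z^d}(1+\|z\|)^p\,\big|\P\{\Fv(Q_n)=z\}-\P\{\mathbf f(Z^o)=z\}\big|\leq\frac{C_{d,p}}n .
\]
In particular, \eqref{eq:intro} holds, and every mixed moment of $\Fv(Q_n)$ converges at rate $O(1/n)$, uniformly in $K$.
\end{corollary}

\begin{example}
If $K=[0,1]^d$, then $Z$ is a box and $f_0(Z^o)=2d$. With probability $1/n$, the same sample point maximises the first and the second coordinates, and then $\fv_0(Q_n)<2d$. Hence the left-hand side of \eqref{eq:intro} is at least $1/n$.
\end{example}

The next result shows that the error of order $1/n$ is not caused by corners only. Put
\[
\mu:=\E f_{d-1}(Z^o)=\E f_0(Z),\qquad \delta_n:=\dtv\big(\fv_{d-1}(Q_n),f_{d-1}(Z^o)\big).
\]

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] If $K$ is regular, then
\[
\liminf_{n\to\infty}n\big(\mu-\E\fv_{d-1}(Q_n)\big)>0\qquad\text{and}\qquad\liminf_{n\to\infty}n\delta_n>0 .
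\]
\item[(ii)] If $d=2$, then, for every convex body $K$ and all $n\geq2$,
\[
\mu-\E\fv_1(Q_n)\geq\frac\mu{2n-1}\qquad\text{and}\qquad\delta_n\geq\frac cn .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Assume first that $n\geq2d^2$, and put $k_n:=\lfloor n/(2d^2)\rfloor$. For $k=1,\dots,k_n$, define
\[
E_k:=\{k-1<R_n\leq k\},\quad I_k:=\{i\leq n:T_i\leq dk\},\quad \eps_{i,k}:=\frac{d^5k^2}n+nb^*\Big(Y_i,\frac{2dk}n\Big).
\]
Note that $\eps_{i,k}$ is a function of $Y_i$ alone, and $\E\eps_{i,k}\leq Ck^2/n$ by Lemma~\ref{lem:remainder}. Let $U_k$ be the event that $t:=(T_i)_{i\in I_k}$ is not $(\eps_{i,k})_{i\in I_k}$-stable with respect to $(W_i)_{i\in I_k}$, and put
\[
G_n:=\bigcup_{k=1}^{k_n}(E_k\setminus U_k).
\]

\medskip\noindent{\sc Step 1: the two families agree on $G_n$.}
Assume that $E_k\setminus U_k$ occurs, and put $\Lambda:=dP_n\subseteq B_{dk}$. If $i\leq n$, $i\notin I_k$ and $x\in B_{dk}$, then
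\[
\ip{W_i}x<T_i\qquad\text{and}\qquad\gamma(\xi_i+x/n)<\rho_i+T_i/n\leq1 .
\]
Thus, these constraints are inactive on $B_{dk}$, both for $P_n$ and for $nX_n\subseteq\Lambda$. In particular, $P(t)\cap B_{dk}=P_n\subseteq B_k$, so that $P(t)=P_n$ by convexity.

If $i\in I_k$, then $1-\rho_i\leq d^2k/n\leq1/2$ by \eqref{eq:incl}. Taylor's formula gives
\[
0\leq n(1-\rho_i)-T_i\leq\tfrac12n(d-1)(1-\rho_i)^2\leq d^5k^2/n .
\]
By \eqref{eq:mono}, for $x\in\Lambda$,
\[
0\leq b(\xi_i,x/n)\leq b(Y_i/2,x/n)\leq b^*(Y_i,2dk/n).
\]
It now follows from \eqref{eq:tau} that $|\tau_i(x)-T_i|\leq\eps_{i,k}$ on $\Lambda$. Further, $\tau:=(\tau_i)_{i\in I_k}$ satisfies $P(\tau(x))\subseteq P(dt)=\Lambda$ by \eqref{eq:incl}.

Lemma~\ref{lem:stable} shows that $\sA_n=\sA(t)$ and that this family is closed under taking nonempty subsets. By Lemma~\ref{lem:active}, it equals $\Delta_n$. By \eqref{eq:ZP} and polarity, its members are also the sets of indices of those points $dW_i/\Gamma_i$ which lie in a given proper face of $Z^o$. Each of these points is a vertex, since the corresponding singleton belongs to $\sA(t)$. Therefore,
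\begin{equation}\label{eq:good}
\sA_n=\Delta_n=\Delta\quad\text{and}\quad X_n\subseteq d\,\Gamma_{n+1}^{-1}Z\qquad\text{on }G_n.
\end{equation}
The first paragraph of this step does not use stability. Together with Lemma~\ref{lem:active} and \eqref{eq:ZP}, it shows that
\begin{equation}\label{eq:size}
\max(m_n,m_\infty)\leq|I_k|\qquad\text{on }E_k.
\end{equation}

\medskip\noindent{\sc Step 2: unstable configurations.}
We use the random labelling. The variable $|I_k|$ is binomial with mean $d^2k$, so $\E e^{4\alpha|I_k|}\leq\exp(d^2k(e^{4\alpha}-1))$. By Lemma~\ref{lem:radius} and the Cauchy--Schwarz inequality, for sufficiently small $\alpha=\alpha(d)>0$,
\begin{equation}\label{eq:weight}
\E\big[e^{2\alpha|I_k\setminus S|};\ R_n^S>k-1\big]\leq Ce^{-ck}\qquad\text{if }|S|\leq d+1 .
\end{equation}

Fix $S\subseteq\{1,\dots,n\}$ with $2\leq|S|=l\leq d+1$. Let $A_S$ be the event that $S\subseteq I_k$ is a circuit which violates \eqref{eq:stable}. Condition on $(Y_i)_{i\in S}$. This determines the numbers $\eps_{i,k}$, $i\in S$, whether $S$ is a circuit, and if so its coefficients $a_i$. Choose $j\in S$ with the largest $|a_j|$. On $A_S$, the variables $T_i$, $i\in S\setminus\{j\}$, lie in $(0,dk]$, and, given them, $T_j$ lies in an interval of length at most $2\sum_{i\in S}\eps_{i,k}$. Hence
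\[
\P(A_S)\leq\Big(\frac dn\Big)^l(dk)^{l-1}\cdot2\sum_{i\in S}\E\eps_{i,k}\leq\frac{Ck^{l+1}}{n^{l+1}} .
\]
The event $A_S$ is independent of the pair $(|I_k\setminus S|,R_n^S)$, and $R_n^S>k-1$ on $E_k$. There are at most $n^l$ sets $S$ of cardinality $l$. Thus, \eqref{eq:weight} yields
\[
\E\big[e^{\alpha|I_k|};E_k\cap U_k\big]\leq e^{\alpha(d+1)}\sum_S\P(A_S)\,\E\big[e^{\alpha|I_k\setminus S|};R_n^S>k-1\big]\leq\frac{Ck^{d+2}e^{-ck}}n .
\]
The sum of these bounds over $k$ is at most $C/n$.

\medskip\noindent{\sc Step 3: large cells.}
By Lemma~\ref{lem:radius}, $\P\{R_n>k_n\}\leq Ce^{-cn}$. By \eqref{eq:size} and \eqref{eq:weight} with $S=\varnothing$, we have $\E[e^{2\alpha m_\infty};R_n\leq k_n]\leq C$. Since $m_\infty$ does not depend on $n$, letting $n\to\infty$ gives $\E e^{2\alpha m_\infty}\leq C$. Using the Cauchy--Schwarz inequality and $m_n\leq n$, and decreasing $\alpha$ if necessary, we obtain
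\[
\E\big[e^{\alpha m_n}+e^{\alpha m_\infty};R_n>k_n\big]\leq Ce^{-cn}.
\]
Together with \eqref{eq:size} and Step~2, this shows that
\begin{equation}\label{eq:bad}
\E\big[e^{\alpha m_n}+e^{\alpha m_\infty};G_n^c\big]\leq C/n .
\end{equation}
For $n<2d^2$, put $G_n:=\varnothing$; then \eqref{eq:bad} holds after increasing $C$. The theorem follows from \eqref{eq:good} and \eqref{eq:bad}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Assume that $V_d(K)=1$ and $0\in\Int K$. By Corollary~\ref{cor:main} with $p=2$ and the Cauchy--Schwarz inequality,
\[
\big(\mu-\E\fv_{d-1}(Q_n)\big)^2\leq2\delta_n\sum_{l\geq0}l^2\big|\P\{\fv_{d-1}(Q_n)=l\}-\P\{f_{d-1}(Z^o)=l\}\big|\leq\frac{C\delta_n}n .
\]
As $\mu\geq d+1$, it suffices to prove the statements about expectations. We use the notation and the results of the Appendix. Since $\fv_{d-1}(Q_n)\leq\nu_n$, it is enough to bound $\mu-\E\nu_n$ from below.

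\medskip\noindent{\sc Proof of part} (i).
We have $\binom nd\int_0^1(1-s)^{n-d}s^{d-1}\dd s=1/d$. Passing to polar coordinates in \eqref{eq:means}, we thus see that $\mu=\binom nd\int(1-\lambda)_+^{n-d}\Phi\dd x$ for all $n>d$. Consequently,
\begin{equation}\label{eq:split}
\mu-\E\nu_n=\binom nd\int_{\R^d}g^{n-d}(\Phi-\Phi_*)\dd x-\binom nd\int_{\R^d}\big(g^{n-d}-(1-\lambda)_+^{n-d}\big)\Phi\dd x .
\end{equation}

We first show that the last term is $o(1/n)$. Fix a unit vector $\theta$ and $M>0$. If $u(y)\perp\theta$, then $\ip{u(y)}{-y\pm M\theta}<0$. By regularity, $y+\delta(-y\pm M\theta)\in\Int K$ for small $\delta>0$. This condition is open in $y$ and persists when $\delta$ decreases. By compactness, it holds for all such $y$ simultaneously if $\delta$ is small. Hence $O_{M\delta}\supseteq(1-\delta)(K|\theta^\perp)$ for small $\delta$. Since $M$ is arbitrary, $V_{d-1}(O_r)=\lambda(\theta)-o(r)$ as $r\downarrow0$.

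By \eqref{eq:cov} and \eqref{eq:BM}, the function $q:=g-1+\lambda$ therefore satisfies $q(r\theta)=o(r^2)$ and $0\leq q\leq\lambda^2/2$. The last term in \eqref{eq:split}, multiplied by $n$, is at most
\[
n^2\binom nd\int g^{n-d-1}q\,\Phi\dd x\leq\frac1{d!}\int e^{-(1-(d+1)/n)\lambda(x)}\,n^2q(x/n)\,\Phi(x)\dd x ,
\]
which tends to zero by dominated convergence.

Next, we claim that, for almost all $\theta$,
\begin{equation}\label{eq:loss}
\liminf_{r\downarrow0}\frac1r\sum_\pm\big(\Phi(\pm\theta)-\Phi_*(\pm r\theta)\big)>0 .
\end{equation}
By Fubini's theorem, we may assume that $\{y:u(y)\perp\theta\}$ is $\sH_{d-1}$-null. For small $r$, consider the convex body $K\cap(\overline{O_r}+\R\theta)$. Its boundary contains three disjoint sets: $U(r\theta)$, $U(-r\theta)$, and the union of the chords over the relative boundary $\partial O_r$. These chords have length at least $r$. The surface area of this body does not exceed that of $K$, so
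\begin{equation}\label{eq:belt}
\sum_\pm\sH_{d-1}\big(U_0(\pm\theta)\setminus U(\pm r\theta)\big)\geq r\,\sH_{d-2}(\partial O_r).
\end{equation}
The last factor is positive and increases as $r\downarrow0$. Furthermore,
\[
\Phi(\theta)-\Phi_*(r\theta)\geq\int_{U_0(\theta)\setminus U(r\theta)}\varphi_r(u(y))\dd y,
\]
where
\[
\varphi_r(v):=\int_{U(r\theta)^{d-1}}|\det(v,u(y_2),\dots,u(y_d))|\dd y_2\cdots{\rm d}y_d .
\]
By regularity, $U(r\theta)\uparrow U_0(\theta)$ as $r\downarrow0$, and $u$ maps $\partial K$ continuously onto the unit sphere. So the continuous functions $\varphi_r$ increase to a function which is strictly positive on the unit sphere. By compactness, they are bounded away from zero there for all small $r$. The same applies to $-\theta$, and \eqref{eq:loss} follows from \eqref{eq:belt}.

Since $g$ is even, the first term on the right-hand side of \eqref{eq:split}, multiplied by $n$, equals
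\[
\frac1{2n^d}\binom nd\int g(x/n)^{n-d}\,n\sum_\pm\big(\Phi(\pm x)-\Phi_*(\pm x/n)\big)\dd x .
\]
Here $g(x/n)^{n-d}\to e^{-\lambda(x)}$ by \eqref{eq:BM}. By \eqref{eq:loss} and Fatou's lemma, the lower limit of this expression is positive.

\medskip\noindent{\sc Proof of part} (ii).
For all but countably many $\theta$, no segment in $\partial K$ is parallel to $\theta$. Take such a $\theta$ as the vertical direction, and write $K=\{(s,t):-\psi_-(s)\leq t\leq\psi_+(s)\}$ with concave $\psi_\pm$. Then $\ell=\psi_++\psi_-$. For $0\leq r<\max\ell$, the set $O_r$ is an interval $(a,a')$ with $\ell(a)=\ell(a')=r$. If $r>0$, monotonicity of $\psi_\pm'$ and integration by parts give
\begin{align*}
\Phi_*(\pm r\theta)&=\int_a^{a'}\!\!\int_a^{a'}|\psi_\pm'(s)-\psi_\pm'(t)|\dd s\dd t=2\int_a^{a'}\psi'_\pm(s)(a+a'-2s)\dd s\\
&=4\int_a^{a'}\psi_\pm(s)\dd s-2(a'-a)\big(\psi_\pm(a)+\psi_\pm(a')\big).
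\end{align*}
Adding the two equalities, we get $\Phi_*(x)+\Phi_*(-x)=4g(x)$ for almost all $x$. The same calculation with $r=0$ gives $\Phi(x)+\Phi(-x)=4$. By \eqref{eq:means} and \eqref{eq:BM}, $\mu=\int e^{-\lambda}\dd x$ and
\[
\E\nu_n=n(n-1)\int g^{n-1}\dd x\leq n(n-1)\int(1-\lambda/2)_+^{2n-2}\dd x=\frac{2n-2}{2n-1}\,\mu ,
\]
where the last equality is obtained in polar coordinates.\qed

\section{Convergence of the number of $K$-facets}\label{sec:facets}

\subsection{Limit theorems for the number of $K$-facets}

In this section $K$ is strictly convex and regular, and $n>d$. As in \cite{Fodor,MM}, a \emph{$K$-facet} of $Q_n$ is a set $Q_n\cap(\partial K-x)$, $x\in X_n$, of positive $\sH_{d-1}$-measure. Let $N_n$ be the number of $K$-facets.

\begin{theorem}\label{thm:facets}
Let $K$ be strictly convex and regular. In the coupling of Section~\ref{sec:coupling},
\[
\E\big(N_n-f_{d-1}(Z^o)\big)^2\to0\qquad\text{as }n\to\infty .
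\]
In particular, $N_n$ converges to $f_{d-1}(Z^o)$ in total variation, together with its mean and variance.
\end{theorem}

\begin{theorem}\label{thm:example}
For every $d\geq3$, there is an origin symmetric convex body $K\subseteq\R^d$, with $C^2$ boundary of positive Gaussian curvature, such that $\E N_n^p=\infty$ for all $p>4$ and all sufficiently large $n$. This body does not have the finite boundary intersection property.
\end{theorem}

A related phenomenon was found by Icking, Klein, L\^e and Ma \cite{IKLM}: for suitable smooth symmetric bodies in $\R^3$, the number of homothets whose boundaries pass through four given points can be arbitrarily large.

We first relate $K$-facets to the set $\sV_n$ from the Appendix. By \eqref{eq:QX}, a point $x\in X_n$ yields a $K$-facet if and only if the set
\begin{equation}\label{eq:contact}
\{y\in\partial K:y+(X_n-x)\subseteq K\}
\end{equation}
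has positive measure. By \cite[Theorem~2.2.1]{Schneider},
\begin{equation}\label{eq:cone}
N(X_n,x)=\pos\{u(x+\xi_i):i\in I(x)\}.
\end{equation}

\begin{lemma}\label{lem:facets}
Almost surely, only points of $\sV_n$ yield $K$-facets, and different points yield different $K$-facets. In particular, $N_n\leq\nu_n$.
\end{lemma}

\begin{proof}
If $y$ belongs to \eqref{eq:contact}, then $u(y)\in N(X_n,x)$. If $|I(x)|<d$, this cone lies in a hyperplane $\theta^\perp$. The set $\{y:u(y)\perp\theta\}$ lies on the boundary of the cylinder $K+\R\theta$ and, by strict convexity, meets each of its generating lines only once. So it is $\sH_{d-1}$-null.

Since $n>d$, the set $Q_n$ has interior points. Each $K$-facet therefore contains a point $q$ at which $Q_n$ has a unique outer unit normal. If both $x$ and $x'$ yield this $K$-facet, then $u(q+x)=u(q+x')$, and $x=x'$ by strict convexity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:facets}}

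Write $N:=f_{d-1}(Z^o)$. By \eqref{eq:good}, $\nu_n\geq N$ on $G_n$. Thus, \eqref{eq:bad} and \eqref{eq:upper} imply that
\[
\P\{N_n>N\}\leq\E(\nu_n-N)_+\leq\E\nu_n-\mu+\E[N;G_n^c]\leq C/n .
\]

To bound $N_n$ from below, fix a realisation of $(\Gamma_i,Y_i)_{i\geq1}$ outside a null set, and let $n\to\infty$ along the indices for which $G_n$ occurs. Take $J\in\Delta$ with $|J|=d$. By Lemma~\ref{lem:stable}(i), the vectors $u(Y_i)$, $i\in J$, form a basis. By \eqref{eq:good}, there are points $x_n\in X_n$ with $I(x_n)=J$, and $X_n$ shrinks to the origin. By \eqref{eq:sample}, $x_n+\xi_i\to Y_i$ for $i\in J$. Choose $y_0\in\partial K$ such that $u(y_0)$ is a positive multiple of $\sum_{i\in J}u(Y_i)$.

We claim that, for large $n$, the set \eqref{eq:contact} with $x=x_n$ is a neighbourhood of $y_0$ in $\partial K$. Otherwise, along a subsequence, there are $y_n\in\partial K$ and $z_n\in X_n-x_n$ such that
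\[
y_n\to y_0,\qquad\gamma(y_n+z_n)>\gamma(y_n),\qquad z_n/\|z_n\|\to e
\]
for a unit vector $e$. Since $z_n\to0$ and $\gamma$ is $C^1$ outside the origin, $\ip{u(y_0)}e\geq0$. On the other hand, $\ip{u(x_n+\xi_i)}{z_n}\leq0$, whence $\ip{u(Y_i)}e\leq0$ for all $i\in J$. All these $d$ inner products must then vanish, which is impossible.

Thus, each of the $N$ sets $J$ eventually yields its own $K$-facet. As $\P(G_n)\to1$, it follows that $\P\{N_n<N\}\to0$. Hence $\P\{N_n\neq N\}\to0$.

It remains to show that $(\nu_n^2)_{n>d}$ is uniformly integrable. Assume that $V_d(K)=1$. For $x\in\sV_n$, the simplex with vertices $0$ and $u(x+\xi_i)$, $i\in I(x)$, has volume $[\mathbf y(x)]/d!$ and lies in $N(X_n,x)\cap B_1$. Normal cones at different points have disjoint interiors, so
\[
\sum_{x\in\sV_n}[\mathbf y(x)]\leq C_0:=d!\,V_d(B_1).
\]
Fix $\delta>0$ and write $\nu_n=\nu_n'+\nu_n''$, where $\nu_n'$ counts the points with $[\mathbf y(x)]>\delta$. Then $\nu_n'\leq C_0/\delta$. By the Cauchy--Schwarz inequality,
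\[
(\nu_n'')^2\leq C_0\sum_{x\in\sV_n}\frac{\mathbf 1\{[\mathbf y(x)]\leq\delta\}}{[\mathbf y(x)]}.
\]
The denominator cancels the Jacobian in Proposition~\ref{prop:formula}. Using also \eqref{eq:BM}, we obtain
\[
\E(\nu_n'')^2\leq C_0\binom nd(n-d)^{-d}\int_{\R^d}e^{-\lambda}\dd x\int_{(\partial K)^d}\mathbf 1\{0<[\mathbf y]\leq\delta\}\dd\mathbf y .
\]
The right-hand side tends to zero as $\delta\downarrow0$, uniformly in $n>d$. Thus, $\nu_n$ is the sum of a uniformly bounded variable and of a variable with uniformly small $L^2$-norm. This proves the uniform integrability.\qed

\subsection{Proof of Theorem~\ref{thm:example}}

Suitable $d$ translates of a paraboloid have a whole curve in common. We add small oscillations to one of them, which breaks this curve into many points. We also flatten $K$ at another place, so that each of these points yields a $K$-facet.

\medskip\noindent{\sc Step 1: the body.}
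Write points of $\R^d$ as $(z,t)\in\R^{d-1}\times\R$, and let $z^{(1)}$ be the first coordinate of $z$. Choose an even $C^\infty$ function $\psi\leq-2$ on $[-4,4]$ such that $\psi''>0$ and
\[
\psi'(s)=s/4\quad\text{on }[0,1/4],\qquad\psi'(s)=s\quad\text{on }[1/2,4].
\]
The graph of $F_0(z):=\psi(\|z\|)$ over $\{\|z\|\leq3\}$ is a part of the lower boundary of an origin symmetric body of revolution $K_0$ with $C^\infty$ boundary of positive curvature.

Let $a_1,\dots,a_{d-1}$ be the vertices of a regular simplex inscribed in the unit sphere of $H:=\{z:z^{(1)}=0\}$, and put $a_d:=2a_1$. Here we use that $d\geq3$. Let $\omega(s):=0$ for $s\leq0$, and
\[
\omega(s):=s^5e^{-2/s}\sin(e^{1/s}),\qquad s>0 .
\]
As $s\downarrow0$, both $\omega(s)$ and $\omega'(s)$ tend to zero, and $\omega''(s)=-s\sin(e^{1/s})+o(1)$. So $\omega\in C^2(\R)$. Take a $C^\infty$ function $\chi$ which equals $1$ if $\|z-a_d\|\leq1/8$ and vanishes if $\|z-a_d\|\geq1/4$, and put
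\[
F(z):=F_0(z)+\eta\chi(z)\omega(z^{(1)}).
\]
Fix $\eta>0$ so small that $F\leq-1$ and that all eigenvalues of the Hessian of $F$ are at least $1/2$ within distance $1/4$ of each $a_i$. Let $K$ be obtained from $K_0$ by replacing $F_0$ with $F$ and making the symmetric change on the upper boundary. This body is origin symmetric and has $C^2$ boundary of positive curvature. It contains all $(z,t)$ with $\|z\|\leq3$ and $F(z)\leq t\leq0$.

\medskip\noindent{\sc Step 2: many points in $\sV_n$.}
Use the random labelling, and put $X':=\bigcap_{i=d+1}^n(K-\xi_i)$. This set contains the origin in its interior. Its diameter tends to zero in probability, by \eqref{eq:incl} and Lemma~\ref{lem:radius}. Hence, for each sufficiently large $n$, there is a $\kappa>0$ such that
\begin{equation}\label{eq:rest}
B_{2\kappa}\subseteq X'\subseteq B_{1/100}
\end{equation}
with positive probability. Fix such $n$ and $\kappa$. From now on, constants may depend on them and on $K$.

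Write $\xi_i=(p_i,F_0(p_i)+\sigma_i)$ for $i\leq d$. Let $\mathcal N$ be a sufficiently small fixed neighbourhood of the configuration given by $p_i=a_i$ and $\sigma_i=\kappa$, $i\leq d$, which consists of interior points of $K$. The vectors $a_i-a_1$, $2\leq i\leq d-1$, form a basis of $H$. So, on $\mathcal N$, the solutions of
\[
\ip{p_i-p_1}z=\sigma_i-\sigma_1,\qquad i=2,\dots,d-1,
\]
form a line $z(r)=z_0+rv$, where $z_0\in H$ is close to zero, $v^{(1)}=1$, and $v$ is close to $e_1$. Put
\[
x(r):=\Big(z(r),\ \ip{p_1}{z(r)}+\tfrac12\|z(r)\|^2-\sigma_1\Big).
\]
There is an $r_0\in(0,1)$ such that $x(r)\in B_{2\kappa}$ for $|r|\leq r_0$, uniformly on $\mathcal N$. For these $r$ and all $i\leq d$, we have $F_0(p_i+z(r))=F_0(p_i)+\ip{p_i}{z(r)}+\|z(r)\|^2/2$. Therefore, $x(r)+\xi_i\in\partial K$ for $i<d$, and $x(r)+\xi_d\in\partial K$ whenever
\begin{equation}\label{eq:root}
A+A'r+\eta\,\omega(p_d^{(1)}+r)=0,
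\end{equation}
where
\[
A:=\ip{p_d-p_1}{z_0}-\sigma_d+\sigma_1,\qquad A':=\ip{p_d-p_1}v .
\]

With the other coordinates fixed, $(p_d^{(1)},\sigma_d)\mapsto(A',A)$ is an affine map with determinant $-1$. Thus, replacing these two coordinates with $A'$ and $A$ is a smooth volume preserving change of variables on $\mathcal N$. Both $A$ and $A'$ vanish at the central configuration. Since \eqref{eq:rest} is independent of $\xi_1,\dots,\xi_d$, the event
\begin{equation}\label{eq:event}
\big\{\eqref{eq:rest}\text{ holds},\ (\xi_1,\dots,\xi_d)\in\mathcal N,\ |A|\leq\eps,\ |A'|\leq\eps\big\}
\end{equation}
has probability at least $c\eps^2$ for all small $\eps>0$.

Let $M$ be large, and take $\eps:=\frac\eta3(2M)^{-2}(\log2M)^{-5}$. The interval $[1/\log2M,1/\log M]$ contains at least $M/\pi-1$ points at which $\omega$ has alternating signs and $\eta|\omega|\geq3\eps$. If $p_d^{(1)}+r$ belongs to this interval, then $|r|\leq r_0$, because $\mathcal N$ is small and $M$ is large. Hence, on the event \eqref{eq:event}, equation \eqref{eq:root} has at least $M/4$ such roots. Each root gives a point $x(r)\in\sV_n$.

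\medskip\noindent{\sc Step 3: these points yield $K$-facets.}
Let $x=(z,t)$ be one of them, and put $w_i:=\nabla F(p_i+z)$, $i\leq d$. By Proposition~\ref{prop:formula}, almost surely the normals $(w_i,-1)$ are linearly independent. So $\conv\{w_1,\dots,w_d\}$ has interior points in $\R^{d-1}$. If $\mathcal N$ is small and $M$ is large, then $\|w_i-a_i\|<1/32$. Since $a_1+\dots+a_{d-1}=0$, the set
\[
\Sigma:=\{w\in\conv\{w_1,\dots,w_d\}:\|w\|<1/32\}
\]
also has interior points.

Let $(\zeta,s)\in X_n-x\subseteq B_{1/50}$. The bound on the Hessian gives
\[
s\geq F(p_i+z+\zeta)-F(p_i+z)\geq\ip{w_i}\zeta+\|\zeta\|^2/4,\qquad i=1,\dots,d .
\]
Taking convex combinations, we obtain, for all $w\in\Sigma$,
\[
s\geq\ip w\zeta+\|\zeta\|^2/8=F(4w+\zeta)-F(4w).
\]
Since also $F(4w)+s<0$, the point $(4w,F(4w))+(\zeta,s)$ lies in $K$. So the set \eqref{eq:contact} contains the graph of $F$ over $4\Sigma$, and $x$ yields a $K$-facet. By Lemma~\ref{lem:facets},
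\[
\P\{N_n\geq M/4\}\geq cM^{-4}(\log M)^{-10}
\]
for all large $M$. Hence $\E N_n^p=\infty$ for $p>4$. Step~2 also shows that $\bigcap_{i\leq d}(\partial K-\xi_i)$ has at least $M/4$ points with positive probability, for every $M$.\qed

\begin{remark}
With $\omega(s):=e^{-1/s}\sin(1/s)$ for $s>0$, the body has $C^\infty$ boundary of positive curvature. This function changes sign infinitely often near zero, so Step~2, with $\eps$ small enough, again gives arbitrarily many intersection points with positive probability. The conjecture from \cite{MM} thus fails for such bodies as well.
\end{remark}

\section{Appendix: points with $d$ active constraints}

Let $K$ be an arbitrary convex body with $V_d(K)=1$, and let $n\geq d$. Put
\[
\sV_n:=\{x\in X_n:|I(x)|=d\},\qquad\nu_n:=|\sV_n|,\qquad\mathbf y(x):=(x+\xi_i)_{i\in I(x)} .
\]
For $\mathbf y\in(\partial K)^d$, let $[\mathbf y]:=|\det(u(y_1),\dots,u(y_d))|$, with $[\mathbf y]:=0$ if one of the normals is not unique. Integrals over $\partial K$ are taken with respect to $\sH_{d-1}$. For $x\neq0$, define
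\begin{align*}
g(x)&:=V_d(K\cap(K+x)),&\lambda(x)&:=\|x\|\,V_{d-1}(K|x^\perp),\\
U(x)&:=\partial K\cap\Int(K+x),&U_0(x)&:=\{y\in\partial K:\ip{u(y)}x>0\},\\
\Phi_*(x)&:=\int_{U(x)^d}[\mathbf y]\dd\mathbf y,&\Phi(x)&:=\int_{U_0(x)^d}[\mathbf y]\dd\mathbf y .
\end{align*}
Up to a null set, $U(x)\subseteq U_0(x)$, so $\Phi_*\leq\Phi$. The function $\Phi$ is bounded and depends only on the direction of $x$.

For a unit vector $\theta$, let $\ell(z)$ be the length of the chord $K\cap(z+\R\theta)$. Let $O_r$ be the convex set of those $z$ in the relative interior of $K|\theta^\perp$ for which $\ell(z)>r$. For $r>0$, the sets $U(r\theta)$ and $U(-r\theta)$ consist of the upper and the lower end-points of the chords over $O_r$, and
\begin{equation}\label{eq:cov}
g(r\theta)=\int_{\theta^\perp}(\ell(z)-r)_+\dd z=1-\int_0^rV_{d-1}(O_s)\dd s .
\end{equation}
In particular, the right derivative of $g(r\theta)$ at $r=0$ is $-\lambda(\theta)$. By the Brunn--Minkowski inequality, $g^{1/d}$ is concave on its support. Hence
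\begin{equation}\label{eq:BM}
(1-\lambda)_+\leq g\leq(1-\lambda/d)_+^d\leq e^{-\lambda}.
\end{equation}

For the ball, the change of variables in the next proof is the Blaschke--Petkantschin type formula used in \cite{Fodor}, whose planar case goes back to Santal\'o.

\begin{proposition}\label{prop:formula}
Almost surely, $|I(x)|\leq d$ for all $x$, the set $\sV_n$ is finite, and $[\mathbf y(x)]>0$ for all $x\in\sV_n$. For every symmetric Borel function $\varphi\geq0$ on $(\partial K)^d$,
\[
\E\sum_{x\in\sV_n}\varphi(\mathbf y(x))=\binom nd\int_{\R^d}g(x)^{n-d}\int_{U(x)^d}\varphi(\mathbf y)\,[\mathbf y]\dd\mathbf y\dd x .
\]
\end{proposition}

\begin{proof}
Consider the Lipschitz map
\[
\R^d\times(\partial K)^l\ni(x,y_1,\dots,y_l)\mapsto(y_1-x,\dots,y_l-x)\in(\R^d)^l .
\]
If $l=d+1$, its domain has dimension $d^2+d-1$, so its image is Lebesgue null. This proves the first claim.

Let $l=d$. At almost every point, split the $i$-th factor of the target into $u(y_i)^\perp$ and $\R u(y_i)$. The differential is then block triangular. Its diagonal blocks are the identity on $\prod_iu(y_i)^\perp$ and the map $x\mapsto(-\ip{u(y_i)}x)_{i\leq d}$. So the Jacobian is $[\mathbf y]$, and the area formula gives
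\[
\E\sum_{x\in\bigcap_{i\leq d}(\partial K-\xi_i)}\phi(x,x+\xi_1,\dots,x+\xi_d)=\int_{\R^d}\int_{U(x)^d}\phi(x,\mathbf y)\,[\mathbf y]\dd\mathbf y\dd x
\]
for all Borel $\phi\geq0$. The choices $\phi=1$ and $\phi=\mathbf 1\{[\mathbf y]=0\}$ prove the next two claims. Given $\xi_1,\dots,\xi_d$, each point $x$ in the sum belongs to $X_n$ with probability $g(x)^{n-d}$. It remains to sum over all $d$-element subsets of the sample.
\end{proof}

By Proposition~\ref{prop:formula} and Lemma~\ref{lem:active}, almost surely every member of $\Delta_n$ of cardinality $d$ equals $I(x)$ for some $x\in\sV_n$. Hence $\fv_{d-1}(Q_n)\leq\nu_n$. Furthermore,
\begin{equation}\label{eq:means}
\E\nu_n=\binom nd\int_{\R^d}g^{n-d}\,\Phi_*\dd x,\qquad\mu=\E f_0(Z)=\frac1{d!}\int_{\R^d}e^{-\lambda}\,\Phi\dd x .
\end{equation}
The first formula is the case $\varphi=1$ of the proposition. The second one is \cite[Theorem~7.3]{MM}, which holds for every convex body, written before the passage to polar coordinates. The inequality defining $U_0(x)$ is not strict there, but by Fubini's theorem this affects $\Phi$ only on a null set. Finally, \eqref{eq:BM} and \eqref{eq:means} yield
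\begin{equation}\label{eq:upper}
\E\nu_n\leq\binom nd\int_{\R^d}e^{-(n-d)\lambda}\,\Phi\dd x\leq\Big(\frac n{n-d}\Big)^d\mu,\qquad n>d .
\end{equation}

\end{document}
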